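# Infinite-horizon Nash games on the line: uniqueness without smallness, and sharp perturbation thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Priuli proved that a two-player discounted game on the line has a unique admissible solution when the costs are sufficiently close to suitable linear functions. For increasing costs we remove the smallness assumption. We also allow any number of players and costs that are merely continuous, nondecreasing and subquadratic. For two players with arbitrary slopes $\kappa=(\kappa_1,\kappa_2)$, we determine the allowed size of the perturbation up to absolute constants. It is $|\kappa_1+\kappa_2|$ for existence and $|\kappa_1+\kappa_2|^{3/2}|\kappa|^{-1/2}$ for uniqueness.

## 1. Introduction

Consider $N\ge2$ players, with dynamics and costs

$$\dot x=\alpha_1+\dots+\alpha_N,\qquad J_i=\int_0^\infty e^{-t}\Big[h_i(x(t))+\tfrac12\alpha_i(t)^2\Big]dt .$$

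Throughout, $h:\mathbb R\to\mathbb R^N$ is continuous and $h(x)=o(x^2)$ as $|x|\to\infty$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell^1$ norm. The Hamilton–Jacobi system for the value functions is

$$h-u=F(u'),\qquad F_i(p)=p_i\big(S-\tfrac12p_i\big),\qquad S=\sum_jp_j. \tag{1}$$

We write $p=u'$ and $w=h-u$. A function $u$ is an **admissible solution** if:

- **(A1)** $u$ is locally absolutely continuous and satisfies (1) a.e.
- **(A2)** $u(x)=o(x^2)$ as $|x|\to\infty$.
- **(A3)** $p$ has one-sided limits everywhere, and $S(y+)\le0\le S(y-)$ at each discontinuity $y$ of $p$.

This is Definition 1 of [BP], except that [BP] imposes the stronger growth condition $|u(x)|\le C(1+|x|)$. For Lipschitz $h$, all solutions constructed below are Lipschitz, so our results hold with either growth condition.

### Previous results

For $N=2$ and smooth costs, Bressan and Priuli [BP, Theorems 2–4] proved the following.

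- If $1/C\le h_i'\le C$, an admissible solution exists. It is unique if the oscillation of $h'$ is sufficiently small.
- If $\kappa_1<0<\kappa_2$ and $\kappa_1+\kappa_2\ne0$, there is an unspecified $\delta>0$ such that $\|h'-\kappa\|_\infty\le\delta$ implies existence and uniqueness.

Priuli [P, §3], again for $N=2$, extended the first uniqueness result to increasing piecewise linear costs with finitely many pieces. He also showed that small oscillation is needed only on a left half-line. For conflicting interests he gave piecewise linear examples with no solution and with infinitely many solutions [P, §4]. These are the strongest results I know for this problem. Related work treats perturbations of linear-quadratic games [BN] and symmetric equilibria of public good games [JW].

### New results

**Theorem 1.** *Let $N\ge2$, and let each $h_i$ be continuous, nondecreasing and $o(x^2)$.*

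**(a)** *System (1) has exactly one admissible solution $u$. It is $C^1$, and $u_i'\ge0$ for all $i$.*

**(b)** *Let $\tilde h$ be another such cost, with solution $\tilde u$. If $\sum h_i$ and $\sum\tilde h_i$ are $L$-Lipschitz, then $|u'|_1\le\sqrt2L$ and*

$$|u'(x)-\tilde u'(x)|_1^2\le18\,|w(x)-\tilde w(x)|_1\le20\int_{-\infty}^xe^{-\frac{x-t}{32NL}}\,|h'(t)-\tilde h'(t)|_1\,dt .$$

**(c)** *The game has exactly one Nash equilibrium in continuous feedbacks of growth $o(|x|)$, namely $\alpha=-u'$.*

Nonincreasing costs are covered by reflection. Section 7 shows that the growth, monotonicity and jump conditions are all needed.

Now let $N=2$. For $\kappa\in\mathbb R^2$ define, with infima over Lipschitz $h$,

$$\begin{aligned}\delta_E(\kappa)&=\inf\{\|h'-\kappa\|_\infty:\ \text{(1) has no admissible solution}\},\\ \delta_U(\kappa)&=\inf\{\|h'-\kappa\|_\infty:\ \text{(1) does not have exactly one admissible solution}\}.\end{aligned}$$

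**Theorem 2.** *There are absolute constants $c,C>0$ such that, for all $\kappa\ne0$,*

$$c\,|\kappa_1+\kappa_2|\le\delta_E(\kappa)\le C\,|\kappa_1+\kappa_2|,$$

$$c\,\frac{|\kappa_1+\kappa_2|^{3/2}}{|\kappa|^{1/2}}\le\delta_U(\kappa)\le C\,\frac{|\kappa_1+\kappa_2|^{3/2}}{|\kappa|^{1/2}}.$$

*The upper bounds hold even if only smooth costs are allowed.*

Thus Theorem 1 removes the smallness hypothesis from Theorem 3 of [BP], and Theorem 2 gives the optimal order of $\delta$ in their Theorem 4.

## 2. Preliminaries

If $F(p)=0$, each $p_i$ equals $0$ or $2S$. Summing gives $S=0$, hence $p=0$. By homogeneity, $|p|^2\le C_N|F(p)|$. Every admissible solution therefore satisfies

$$F(p(x\pm))=w(x)\ \text{ for all }x,\qquad p(x\pm)=o(|x|). \tag{2}$$

By (A3), $p$ is continuous at every point where $S(x-)<0$.

Since $F$ is quadratic,

$$F(p)-F(q)=DF\big(\tfrac{p+q}2\big)(p-q). \tag{3}$$

Admissibility is preserved by permuting the players, by the reflection $x\mapsto-x$, and by the scaling $(h,u)\mapsto\lambda^2(h,u)(\cdot/\lambda)$ with $\lambda>0$. The scaling multiplies slopes by $\lambda$.

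## 3. Proof of Theorem 1

### 3.1. Admissible solutions are nondecreasing

A priori, $p$ may change sign and its jumps may accumulate. We control both possibilities with one functional.

**Lemma 1.** *If every $h_i$ is nondecreasing, every admissible solution has $p_i\ge0$ for all $i$.*

*Proof.* Define

$$r_i(p)=\sqrt{(-2F_i(p))^+}=\sqrt{(p_i(p_i-2S))^+},\qquad\Phi(p)=\sum_{i:\,p_i<0}r_i(p).$$

The function $\Phi$ is continuous, and $\Phi(p)+\Phi(-p)=\sum_ir_i(p)$ depends only on $F(p)$.

*Step 1: jumps do not increase $\Phi$.* We claim that $S\ge0$ implies $\Phi(-p)\le\Phi(p)$. Put $J=\{i:p_i>2S\}$, so that $\Phi(-p)=\sum_Jr_i$. We may assume $J\neq\emptyset$. We have $r_i\le p_i-S$ for $i\in J$, and $r_i\ge|p_i|$ when $p_i<0$. Hence

$$\Phi(-p)\le\sum_Jp_i-S\le\sum_{p_i<0}|p_i|\le\Phi(p).$$

So $\Phi\ge\frac12\sum r_i$ when $S\ge0$, and $\Phi\le\frac12\sum r_i$ when $S\le0$. Along a solution, $r_i(x)=\sqrt{(-2w_i(x))^+}$ is continuous. By (A3),

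$$\Phi(p(x+))\le\Phi(p(x-))\quad\text{for all }x. \tag{4}$$

*Step 2: $\Phi$ vanishes along the solution.* Put $\psi(s)=\Phi(p((-s)-))$. This function is right-continuous, and by (4) it has no downward jumps.

Suppose $\psi(s)>0$. Let $x=-s$, and let $I$ be the set of indices with $p_i(x-)<0$ and $r_i(x)>0$. For $i\in I$ and $t<x$ close to $x$, monotonicity of $h_i$ gives

$$r_i(t)^2\ge r_i(x)^2+2\int_t^x|p_i|.$$

Indices outside $I$ contribute zero to $\psi(s)$ and contribute nonnegatively elsewhere. Evaluating $p$ at $x-$, we obtain for the lower right Dini derivative

$$D_+\psi(s)\ge\sum_I\frac{|p_i|}{r_i}=\sum_I\frac{r_i}{2S-p_i}\ge\frac{\psi(s)}{2|p|_1}. \tag{5}$$

We use an elementary fact. Let $\varphi$ be right-continuous on $[s_0,\infty)$, with left limits and no downward jumps. If $\varphi(s_0)>0$ and $D_+\varphi>0$ wherever $\varphi>0$, then $\varphi\ge\varphi(s_0)$. Otherwise, at $s_1=\inf\{s:\varphi(s)<\varphi(s_0)\}$ we would have $\varphi(s_1)\ge\varphi(s_0)$ and $D_+\varphi(s_1)>0$, which is impossible.

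If $\psi$ is positive somewhere, this fact shows that it stays positive afterwards. By (2) and (5), the fact then applies to $\psi(s)/s^2$ for large $s$, giving $\psi(s)\ge cs^2$. This contradicts $\psi\le C|p|=o(s)$. Thus $\psi\equiv0$.

*Step 3.* Fix $i$ and let $O=\{x:p_i(x-)<0\}$. For $x\in O$, Step 2 gives $w_i(x)\ge0$, so $S(x-)\le p_i(x-)/2<0$. Thus $p$ is continuous at $x$, and $O$ is open.

On each component of $O$, the function $w_i=h_i-u_i$ is nonnegative and strictly increasing. At a finite right endpoint $z$ we would have $w_i(z)>0$. Then $p_i(z-)\ne0$, so $z\in O$, which is impossible.

If $O\neq\emptyset$, it therefore contains a right half-line, on which $0<w_i\le|p_i||S|$. By (2), $|p_i|\ge3w_i/x$ for large $x$. So for large $x_0$,

$$w_i(x)\ge w_i(x_0)+\int_{x_0}^x\frac{3w_i(t)}t\,dt .$$

This gives $w_i(x)\ge cx^3$, contradicting $w=o(x^2)$. ∎

### 3.2. The map $F$ on the positive orthant

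**Lemma 2.** *Let $p\ne q$ belong to $\mathbb R_+^N=[0,\infty)^N$. Put*

$$d=p-q,\qquad z=F(p)-F(q),\qquad\tau=\sum d_i,\qquad M=\tfrac12\sum(p_i+q_i).$$

*Then*

$$M|d|_1\le9|z|_1,\qquad\sum_i\operatorname{sgn}(z_i)\,d_i\ge|\tau|,\qquad z\cdot d\ge\frac{|z|^2}{2M}-10|\tau||z|_1. \tag{6}$$

*Moreover, $F$ is a bijection of $\mathbb R_+^N$. Its inverse $G$ satisfies $G_i(w)=0$ when $w_i=0$, and*

$$|G(w)-G(\tilde w)|_1^2\le18|w-\tilde w|_1. \tag{7}$$

*Proof.* By symmetry assume $\tau\ge0$. Let $m=(p+q)/2$ and $b_i=M-m_i\ge0$. Formula (3) reads

$$z_i=b_id_i+m_i\tau .$$

If some $d_i\ge\tau$, then $z_i\ge M\tau$. Otherwise $z_i\ge Md_i$ for all $i$, and we sum over $i$. In both cases $M\tau\le|z|_1$.

Choose $k$ with $m_k$ maximal. For $i\ne k$ we have $b_i\ge M/2$, so

$$M\sum_{i\ne k}|d_i|\le2|z|_1+2M\tau\le4|z|_1 .$$

Since $|d_k|\le\tau+\sum_{i\ne k}|d_i|$, the first inequality in (6) follows.

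If $d_i>0$, then $z_i>0$. This is clear when $b_i>0$; when $b_i=0$, we have $m_i=M$ and $\tau=d_i$. Hence $\operatorname{sgn}(z_i)d_i\ge d_i$ for every $i$, which gives the second inequality.

Next, $|z|^2\le2M\sum b_id_i^2+2M^2\tau^2$. Therefore

$$z\cdot d=\sum b_id_i^2+\tau\sum m_id_i\ge\frac{|z|^2}{2M}-M\tau^2-\tau M|d|_1,$$

which gives the third inequality.

Clearly $F(\mathbb R_+^N)\subset\mathbb R_+^N$. Since $|d|_1\le2M$, the first inequality gives injectivity and (7). For surjectivity, let $0\neq w\in\mathbb R_+^N$. The function $\sum_i\sqrt{1-2w_i/S^2}$ is at most $N-1$ at $S=\sqrt{2\max w_i}$ and tends to $N$ as $S\to\infty$. Choose $S$ where it equals $N-1$. Then $p_i=S-\sqrt{S^2-2w_i}$ satisfies $\sum p_i=S$ and $F(p)=w$, and $p_i=0$ when $w_i=0$. (This parametrization is familiar from scalar linear-quadratic games.) ∎

By Lemmas 1 and 2, every admissible solution satisfies $u'=G(h-u)$ and is $C^1$.

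### 3.3. Existence

As in [BP], we solve from $x=-n$ and let $n\to\infty$. By Peano's theorem and (7), the problem

$$u'=G\big((h-u)^+\big),\qquad u(-n)=h(-n)$$

has a solution on $[-n,\infty)$. Wherever $w_i<0$ we have $u_i'=0$, so $w_i$ is nondecreasing there. Hence $w\ge0$ throughout.

Put $H=\sum h_i$ and $W=\sum w_i=S^2-|p|^2/2$. Then

$$\sqrt W\le S\le\sqrt{2W}. \tag{8}$$

Given $x\ge -n$, let $y$ be the last point of $[-n,x]$ with $W(y)\le(x-y)^2/16$. On $(y,x)$ we have $S(t)\ge(x-t)/4$. Thus

$$W(x)=W(y)+H(x)-H(y)-\int_y^xS\le H(x)-H(y)-\frac{(x-y)^2}{16}.$$

For $0<\varepsilon\le1/32$, choose $C_\varepsilon$ with $|H(t)|\le\varepsilon t^2+C_\varepsilon$. Using $y^2\le2x^2+2(x-y)^2$, we get

$$W(x)\le3\varepsilon x^2+2C_\varepsilon,$$

uniformly in $n$. By (8) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a $C^1$ solution on $\mathbb R$ with $w=o(x^2)$. This solution is admissible.

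If $H$ is $L$-Lipschitz, then $W'\le L-\sqrt W$ and $W(-n)=0$. So $W\le L^2$ and $S\le\sqrt2L$.

### 3.4. Uniqueness and stability

Introduce the norm

$$\|z\|=|z|+10\sqrt N\,|z|_1 .$$

It satisfies $\|z\|\le11N|z|$ and $10\sqrt N|z|_1\le\|z\|\le11\sqrt N|z|_1$.

Let $u,\tilde u$ be admissible solutions for $h,\tilde h$, where $h-\tilde h$ is Lipschitz with derivative $g$. Then $z=w-\tilde w$ satisfies $z'=g-d$, with $d=p-\tilde p$. By (6), a.e. on $\{z\ne0\}$,

$$\|z\|'\le\|g\|-\frac{z\cdot d}{|z|}-10\sqrt N|\tau|\le\|g\|-\frac{|z|}{2M}\le\|g\|-\frac{\|z\|}{22NM}. \tag{9}$$

Suppose $h=\tilde h$ and $z(x_0)\ne0$. Then $\|z\|$ is nonincreasing, so it is positive on $(-\infty,x_0]$. Since $M=o(|x|)$, (9) gives $\|z(x)\|\ge c|x|^3$ as $x\to-\infty$. This contradicts (A2) and proves (a).

In the setting of (b), $z$ is bounded and $22M\le32L$. Integrating (9) from $-\infty$ and using (7) proves (b).

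### 3.5. Nash equilibria

Let $\alpha$ be a continuous feedback with $\alpha(x)=o(|x|)$, and put $\beta_i=\sum_{j\ne i}\alpha_j$. Player $i$ may choose any locally absolutely continuous path whose control $a=\dot x-\beta_i(x)$ satisfies $\int_0^\infty e^{-t}a^2dt<\infty$. Along such a path,

$$\frac d{dt}(e^{-t}x^2)\le e^{-t}\big(-\tfrac12x^2+Ca^2+C\big).$$

Thus $e^{-t}x^2$ is integrable and the cost is finite. Closed-loop trajectories are $O(e^{\varepsilon t})$ for every $\varepsilon>0$, so they are among these paths. As in [BP], $\alpha$ is a Nash equilibrium if, from every initial state, every closed-loop trajectory is optimal for every player.

Let $\alpha=-u'$, with $u$ from (a). By (1), along any path of player $i$,

$$e^{-t}\big(h_i(x)+\tfrac12a^2\big)+\frac d{dt}\big(e^{-t}u_i(x)\big)=\tfrac12e^{-t}\big(a+p_i(x)\big)^2. \tag{10}$$

Integrate up to times $t_n\to\infty$ with $e^{-t_n}x(t_n)^2\to0$. The cost is at least $u_i(x(0))$, with equality for closed-loop trajectories. So $\alpha$ is an equilibrium.

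Conversely, let $\alpha$ be an equilibrium in this class, with equilibrium costs $u_i$. Concatenation of paths gives

$$u_i(x(0))\le\int_0^Te^{-t}\big(h_i+\tfrac12a^2\big)dt+e^{-T}u_i(x(T)),$$

with equality along closed-loop trajectories. Unit-speed paths show that $u_i$ is locally bounded, and then that it is locally Lipschitz. At a point of differentiability, letting $T\to0$ gives

$$u_i\le h_i+\tfrac12a^2+u_i'\,(a+\beta_i)\qquad\text{for all }a\in\mathbb R,$$

with equality at $a=\alpha_i$. Hence $u'=-\alpha$ and (1) holds a.e. So $u$ is $C^1$ and admissible, and (a) applies. This proves (c) and completes the proof of Theorem 1. ∎

## 4. Two players: global estimates

In Sections 4–6, $N=2$, and $c$, $C$ and all implied constants are absolute. Until §6.3 we assume

$$\kappa_2-\kappa_1=1,\qquad\kappa_1+\kappa_2=\sigma\in(0,1]. \tag{11}$$

Put

$$f=(f_1,f_2)=(h_1'+h_2'-\sigma,\ h_2'-h_1'-1),\qquad\eta=\|f\|_\infty=\sqrt2\,\|h'-\kappa\|_\infty .$$

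With $D=p_2-p_1$, set

$$A=w_1+w_2=\frac{3S^2-D^2}4,\qquad B=w_2-w_1=\frac{SD}2 .$$

System (1) becomes

$$A'=\sigma+f_1-S,\qquad B'=1+f_2-D. \tag{12}$$

The identity

$$(D-i\sqrt3S)^2=-4A-4\sqrt3\,iB \tag{13}$$

shows that $w$ determines $p$ up to sign. The Jacobian $J=\partial(A,B)/\partial(S,D)$ has inverse

$$J^{-1}=\frac2Q\begin{pmatrix}S&D\\-D&3S\end{pmatrix},\qquad Q=3S^2+D^2. \tag{14}$$

So on intervals where $p$ is continuous and nonzero, it is locally Lipschitz. Writing $Y=3-2D$, we have there

$$\begin{aligned}\tfrac Q2S'&=S(\sigma+f_1-S)+D(1+f_2-D),\\ \tfrac Q2D'&=SY-\sigma D-f_1D+3f_2S.\end{aligned} \tag{15}$$

**Lemma 3.** *There are absolute constants $\eta_0,c_0\in(0,\frac12]$ such that, if $\eta\le\eta_0$, every admissible solution is $C^1$ and $(S,D)$ takes values in*

$$K=\{|S|\le4,\ D\ge0,\ Y\ge c_0\}.$$

*Proof. Step 1: $D\ge0$ and there are no jumps.* This step uses only $h_2'-h_1'\ge\frac12$.

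By (A3), the set $O=\{x:S(x-)<0,\ D(x-)<0\}$ is open. On it, $B>0$ and $B'\ge|D|=2B/|S|$. A finite right endpoint of a component would have $B>0$, and so would belong to $O$. Thus a nonempty $O$ contains a right half-line. Then (2) gives $B\ge cx^3$, a contradiction. So $O$ is empty.

Reflecting $x$ and swapping the players sends $(S,D)(x)$ to $(-S,D)(-x)$ and preserves $h_2'-h_1'\ge\frac12$. Hence there is also no point with $S(x+)>0$ and $D(x+)<0$. On an interval where $D<0$ we would therefore have $B\equiv0$, contradicting $B'\ge\frac12$. So $D\ge0$.

At a jump $y$ we have $p(y+)=-p(y-)$, which forces $D(y\pm)=0$ and $S(y-)>0$. Then $B(y)=0$ and $B'>0$ near $y$, so $B<0$ just to the left of $y$. But $B=SD/2\ge0$ there. Hence $p$ is continuous.

*Step 2: boundedness.* If $P=\sqrt{S^2+D^2}\ge4$, then (15) gives $\frac Q2S'\le2P-P^2\le-P^2/2$, so $S'\le-\frac13$. A value $S<-4$ would force linear growth of $|S|$ to the right, and a value $S>4$ would force it to the left. By (2), $|S|\le4$.

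It follows that every interval on which $D\ge4$ has length at most $24$. On such an interval $|D'|\le C$, by (15). Thus $D\le C$ everywhere.

*Step 3: the bound on $Y$.* Where $D\ge\frac54$, for small $\eta_0$,

$$\tfrac Q2S'\le\tfrac14-\tfrac5{16}+C\eta\le-\tfrac1{32}.$$

So intervals on which $D\ge\frac54$ have length at most an absolute constant $\ell$. On them, (15) and $\sigma D\ge0$ give $Y'\ge-C(|Y|+\eta)$. Hence $e^{Cx}(Y^++\eta)$ is nondecreasing on them. Each component of $\{D>\frac54\}$ begins at a point with $Y=\frac12$, so on that component $Y^++\eta\ge\frac12e^{-C\ell}$. Take $c_0=\frac14e^{-C\ell}$ and $\eta_0\le c_0$. ∎

We now measure the distance to the constant solution $(S,D)=(\sigma,1)$. Put

$$s=S-\sigma,\qquad v=D-1,\qquad\rho=\sqrt{s^2+v^2}.$$

Let $\xi=\xi_1+i\xi_2$ be the corresponding deviation of $A+iB$. Then

$$\xi_1=\frac{3(S+\sigma)s-(D+1)v}4,\qquad\xi_2=\frac{s+Sv}2,\qquad\xi'=-(s+iv)+f_1+if_2. \tag{16}$$

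**Lemma 4.** *There is a function $V$ on $K$, with $c\rho^2\le V\le C\rho^2$, such that if $\eta\le\eta_0$, then*

$$V'\le-c\sigma V+C|f|^2/\sigma \tag{17}$$

*along every continuous $K$-valued solution of (12). Consequently, there is $C_1\ge1$ such that every admissible solution satisfies*

$$\rho(x)\le\frac{C_1}\sigma\|f\|_{L^\infty(-\infty,x)}. \tag{18}$$

*Proof.* Define

$$U(D)=\int_1^D\frac{2t(t-1)}{(3-2t)^2}\,dt,\qquad\Lambda=\frac{S^2}Y+U(D)-2\sigma SD+\sigma^2 .$$

Since $D^2Y+v^2(1+2D)=1$,

$$\Lambda=\frac{(S-\sigma DY)^2}Y+U(D)+\sigma^2v^2(1+2D).$$

On $K$, the function $U$ is comparable to $v^2$, and $S-\sigma DY=s+O(|v|)$. Hence $\Lambda$ is comparable to $\rho^2$, uniformly in $\sigma$.

Put $\mu=4/Y^2$. Comparing the coefficients of $dS$ and $dD$ verifies that

$$d\Lambda=-\mu v\,dA+(\mu S-4\sigma)\,dB .$$

Both coefficients are $O(\rho)$ on $K$. Zeros of $p$ are isolated, because $B'\ge\frac14$ near each of them. So $\Lambda$ is locally Lipschitz along the solution, and (12) gives

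$$\Lambda'=-\sigma(\mu-4)v+O(\rho|f|)=-\frac{16\sigma(2-D)}{Y^2}v^2+O(\rho|f|)\le-\tfrac89\sigma v^2+C\rho|f| .$$

By (16),

$$(\xi_1\xi_2)'=-s\xi_2-v\xi_1+O(\rho|f|)\le-\tfrac14s^2+Cv^2+C\rho|f| .$$

Take $V=\Lambda+\lambda\sigma\xi_1\xi_2$, with a small absolute $\lambda>0$. Then $V$ is comparable to $\rho^2$, and $V'\le-c\sigma\rho^2+C\rho|f|$. Young's inequality gives (17).

For an admissible solution, $V$ is bounded by Lemma 3. Integrating (17) from $-\infty$ gives (18). ∎

## 5. The lower bounds in Theorem 2

### 5.1. Existence when $\eta\le c\sigma$

Solve (15) from $x=-n$ with initial value $(\sigma,1)$. As long as $\rho\le\frac14$, the solution lies in $K$, and (17) gives $\rho\le C\eta/\sigma$. For small $c$ this is less than $\frac14$, so the solution exists on $[-n,\infty)$.

These solutions are uniformly bounded and uniformly Lipschitz. A subsequence converges locally uniformly to a bounded continuous solution $p$ of (12) on $\mathbb R$. Then $u=h-F(p)$ satisfies $u'=p$ and is admissible.

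### 5.2. Uniqueness when $\eta\le c\sigma^{3/2}$

Put $r=C_1\eta/\sigma$. For small $c$ we have $\eta\le\eta_0$ and $r\le\frac14$. By (18), all admissible solutions satisfy $\rho\le r$.

Suppose there are two distinct solutions. Let $z=\xi-\tilde\xi$, and let a subscript $m$ denote the average of a quantity over the two solutions. By (3) and (12),

$$z'=-J(S_m,D_m)^{-1}z .$$

So $z$ never vanishes. Write $z=Re^{i\theta}$. By (14), with $Q_*=3S_m^2+D_m^2$,

$$(\log R)'=-\frac{2S_m}{Q_*}(2-\cos2\theta),\qquad\theta'=\frac2{Q_*}(D_m-S_m\sin2\theta). \tag{19}$$

We show that $R(x)\to\infty$ as $x\to-\infty$, which contradicts the boundedness of $z$.

If $r\le\sigma/2$, then $S_m\ge\sigma/2$, and this follows at once from (19).

Otherwise $\sigma<2r$, and hence $\eta\le2r^2$. Now $S_m$ may change sign, and we use its oscillation. Equations (19) give

$$(\log R)'\le-2\sigma-2s_m(2-\cos2\theta)+Cr^2,\qquad\theta'=2+O(r). \tag{20}$$

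By (16), each solution satisfies $\xi=\frac12(-v+is)+O(r^2)$. Therefore

$$\xi_m=O(r),\qquad s_m=2\operatorname{Im}\xi_m+O(r^2),\qquad\xi_m'=2i\xi_m+O(r^2).$$

For $k\in\{-2,0,2\}$ it follows that

$$(\xi_me^{ik\theta})'=2i(1+k)\,\xi_me^{ik\theta}+O(r^2).$$

Since $1+k\ne0$, integration gives

$$\Big|\int_{-T}^0\xi_me^{ik\theta}\,dx\Big|\le Cr+Cr^2T .$$

The integral of $s_m(2-\cos2\theta)$ therefore obeys a bound of the same form. By (20),

$$\log R(0)-\log R(-T)\le-(2\sigma-Cr^2)T+C .$$

Finally, $r^2\le C_1^2c^2\sigma$. For small $c$ we have $Cr^2\le\sigma$, so $R(-T)\to\infty$, as required. ∎

## 6. The upper bounds in Theorem 2

### 6.1. Nonexistence at distance $\sqrt2\,\sigma$

This is a smooth, quantitative version of the example in [P, §4.2].

Let $2\sigma\le\eta_0$. Take $h_2'-h_1'=1$, and let $h_1'+h_2'$ be a smooth odd function with values in $[-\sigma,\sigma]$ that equals $\sigma$ for $x\le-\sigma/4$. Then $\eta=2\sigma$.

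Suppose an admissible solution exists. By (18), $B(-\sigma/4)=\sigma/2$. Reflecting $x$ and swapping the players leaves $h'$ unchanged, so the same argument gives $B(\sigma/4)=-\sigma/2$. This is impossible, since $|B'|=|1-D|\le1$ on $K$. Hence $\delta_E(\kappa)\le\sqrt2\,\sigma$.

### 6.2. Nonuniqueness at distance $\sqrt{24}\,\sigma^{3/2}$

The mechanism is the classical bistability of a resonantly forced nonlinear oscillator, as in Duffing's equation [GH, Ch. 4].

**Proposition 5.** *For all sufficiently small $\sigma>0$, the costs given by*

$$h_1'+h_2'=\sigma+4\sqrt3\,\sigma^{3/2}\cos\omega x,\qquad h_2'-h_1'=1+4\sqrt3\,\sigma^{3/2}\sin\omega x,\qquad\omega=2-12\sigma,$$

*have at least three admissible solutions, each with smooth periodic gradient.*

*Proof.* Near $\xi=0$, on the branch $D>0$, equation (16) reads

$$\xi'=X_\sigma(\xi)+4\sqrt3\,\sigma^{3/2}e^{i\omega x}.$$

Here $X_\sigma=-(s+iv)$ is real analytic in $(\sigma,\xi)$ near $(0,0)$, and $X_\sigma(0)=0$. By (14), its linear part is $2i\xi-2\sigma(\xi_1+3i\xi_2)+O(\sigma^2|\xi|)$. Therefore

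$$X_\sigma(\xi)=X_0(\xi)+\sigma(-4\xi+2\bar\xi)+O(\sigma|\xi|^2+\sigma^2|\xi|). \tag{21}$$

For $\sigma=0$, identity (13) gives $D-i\sqrt3S=\sqrt{1-4(\xi_1+i\sqrt3\xi_2)}$. Expanding the root,

$$\begin{aligned}S&=2\xi_2+4\xi_1\xi_2+12(\xi_1^2\xi_2-\xi_2^3)+O(|\xi|^4),\\ v&=-2\xi_1-2\xi_1^2+6\xi_2^2-4\xi_1^3+36\xi_1\xi_2^2+O(|\xi|^4).\end{aligned}$$

Thus

$$X_0(\xi)=i\big(2\xi+3\xi^2-2\xi\bar\xi+\bar\xi^2+8\xi^3-6\xi^2\bar\xi+2\bar\xi^3\big)+O(|\xi|^4).$$

We use the Poincaré normal form [K, §3.5]. For $\omega_0>0$, an equation

$$\xi'=i\omega_0\xi+\sum_{2\le j+k\le3}\frac{g_{jk}}{j!\,k!}\xi^j\bar\xi^k+O(|\xi|^4)$$

is transformed, by a smooth local change of variable $\zeta=\xi+O(|\xi|^2)$, into $\zeta'=i\omega_0\zeta+\gamma|\zeta|^2\zeta+O(|\zeta|^4)$, where

$$\gamma=\frac i{2\omega_0}\Big(g_{20}g_{11}-2|g_{11}|^2-\tfrac13|g_{02}|^2\Big)+\frac{g_{21}}2 .$$

For $X_0$ we have $\omega_0=2$, $g_{20}=6i$, $g_{11}=-2i$, $g_{02}=2i$ and $g_{21}=-12i$. Hence $\gamma=-16i/3$.

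Put $\sigma=\varepsilon^2$ and apply the same change of variable to the forced equation. By (21), for $|\zeta|=O(\varepsilon)$,

$$\zeta'=2i\zeta-\tfrac{16}3i|\zeta|^2\zeta+\varepsilon^2(-4\zeta+2\bar\zeta)+4\sqrt3\,\varepsilon^3e^{i\omega x}+O(\varepsilon^4).$$

Setting $\zeta=\varepsilon e^{i\omega x}Z$, we obtain

$$Z'=\varepsilon^2\big[g(Z)+2\bar Ze^{-2i\omega x}\big]+O(\varepsilon^3),\qquad g(Z)=4\Big[\big(-1+i(3-\tfrac43|Z|^2)\big)Z+\sqrt3\Big].$$

This equation has period $T=2\pi/\omega$ in $x$, and $e^{-2i\omega x}$ has mean zero. Its period map $\mathcal P_\varepsilon$ therefore satisfies

$$\frac{\mathcal P_\varepsilon(Z)-Z}{\varepsilon^2T}=g(Z)+O(\varepsilon) \tag{22}$$

uniformly on bounded sets.

With $j=\frac43|Z|^2$, the zeros of $g$ correspond bijectively to the positive roots of

$$j\big(1+(3-j)^2\big)=4 .$$

These roots are $j=2$ and $j=2\pm\sqrt2$. The real Jacobian determinant of $g$ is

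$$|g_Z|^2-|g_{\bar Z}|^2=16(3j^2-12j+10).$$

It equals $-32$ at the first root and $64$ at the other two. So $g$ has three nondegenerate zeros.

By (22) and the stability of the Brouwer degree, $\mathcal P_\varepsilon$ has three distinct fixed points for small $\varepsilon$. They give three distinct smooth periodic solutions of (12), and hence three admissible solutions $u=h-F(p)$. ∎

### 6.3. Conclusion of the proof of Theorem 2

The functions $\delta_U\le\delta_E$ are distances to fixed sets, so they are $1$-Lipschitz in $\kappa$. By §2 they are homogeneous of degree one, even, and symmetric in $\kappa_1,\kappa_2$. In particular $\delta_E(\kappa)\le|\kappa|$. By continuity and symmetry, we may assume $\kappa_1+\kappa_2>0$ and $\kappa_1\le\kappa_2$.

*Upper bounds.* If $(\kappa_1+\kappa_2)/|\kappa|$ is small, rescale to (11) and use §§6.1–6.2. Otherwise use $\delta_U\le\delta_E\le|\kappa|$. That bound also comes from smooth costs, by scaling the example of §6.1 to arbitrarily small slopes.

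*Lower bounds.* If $\kappa_1\le0$, rescale to (11), where $\frac12\le|\kappa|^2\le1$, and use §5. If $\kappa_1>0$, Theorem 1 gives $\delta_U(\kappa)\ge\kappa_1$. The case already proved gives

$$\delta_U(\kappa)\ge\delta_U(0,\kappa_2)-\kappa_1\ge c\kappa_2-\kappa_1 .$$

Adding the two inequalities yields $\delta_E(\kappa)\ge\delta_U(\kappa)\ge c\kappa_2/2$, which suffices. ∎

## 7. The hypotheses of Theorem 1

**Growth.** In (A2), $o(x^2)$ cannot be replaced by $O(x^2)$. For $h=0$, both $u=0$ and $u=(-x^2/2,0,\dots,0)$ solve (1), as observed in [BP] for $N=2$.

**Monotonicity.** The condition $h_i'\ge0$ cannot be replaced by $h_i'\ge-\varepsilon$, for any $\varepsilon>0$. After scaling, both examples of §6 have arbitrarily small slopes.

**Jumps.** In [P], the jump condition requires only one of the two inequalities in (A3). For $N=2$ the two versions are equivalent, by (13). For $N=3$ the weaker version does not give uniqueness, as the following example shows.

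Let $P(x)$ be $3$-periodic and take the three permutations of $(3,-1,-1)$ as its values on consecutive unit intervals. Write $\mathbf 1=(1,1,1)$. Then $F(P)=-\frac32\mathbf 1$ and $\det DF(P)=12$, and $P$ has mean $\frac13\mathbf 1$. Let $\Theta$ be a periodic primitive of $\frac13\mathbf 1-P$, and put

$$w(x)=-\tfrac32\mathbf 1+\varepsilon\,\Theta(x/\varepsilon).$$

For small $\varepsilon$, the inverse function theorem gives a piecewise smooth $p(x)=P(x/\varepsilon)+O(\varepsilon)$ with $F(p)=w$. Let $u'=p$ and $h=u+w$. Then $u$ solves (1), with $h_i'=\frac13+O(\varepsilon)>0$ and $S=1+O(\varepsilon)$.

This solution satisfies the weaker jump condition. It differs from the solution of Theorem 1, because some $p_i$ is negative. Identity (10) still holds a.e. along every path, so $-p$ is a Nash equilibrium. Thus the continuity requirement in Theorem 1(c) cannot be dropped for general $N$.
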